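\documentclass{amsart}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Cal}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{Mat}(n\times n,\C)}
\newcommand{\GL}{\mathrm{GL}(n,\C)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title[Similarity of holomorphic matrices by Theorem B]
{Global similarity of holomorphic matrices by Cartan's Theorem B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be a reduced complex space. We consider holomorphic maps from $X$ to
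$\Mat$, the complex $n\times n$ matrices, up to conjugation by holomorphic maps
with values in the general linear group $\GL$.

\begin{defn}
Let $A,B:X\to\Mat$ be holomorphic, and let $U\subseteq X$ be open. If some
holomorphic $H:U\to\GL$ satisfies $B=H^{-1}AH$ on $U$, we say that $A$ and $B$
are {\bf holomorphically similar on $U$}. We add the word {\bf globally} if
$U=X$, and the words {\bf locally at $\xi$} if $U$ is some neighborhood of the
point $\xi$.
\end{defn}

\begin{thm}[J. Leiterer]\label{main}
On a one-dimensional Stein space $X$, smooth or not, two holomorphic maps
$A,B:X\to\Mat$ are globally holomorphically similar as soon as they are locally
holomorphically similar at every point.
\end{thm}

The case of a non-compact Riemann surface is due to R. Guralnick \cite{Gu}, who
obtained it from a result on matrices over certain Bezout rings. The general case
is the main theorem of \cite{Le1}. There the Oka principle of O. Forster and
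K.~J. Ramspott \cite{FR} reduces it to a topological statement, which is proved
by Morse theory and an induction over bumps; \cite{Le3} is a revised version of
this argument. A shorter proof \cite{Le2} applies the theorems of Guralnick and
Grauert on the normalization of $X$, and returns to $X$ by the same Oka principle.
F. Forstneri\v c \cite[Theorem 6.14.9]{Fc} outlines a further proof, based on his
Oka principle for sections of branched maps (see the accounts in \cite{Le3} and
\cite{Gi}).

The purpose of this note is to prove Theorem \ref{main} without any Oka
principle. From Stein theory we need only two consequences of Cartan's Theorem B:
interpolation on a discrete set, and the additive Cousin problem for two open sets.
We use neither Guralnick's theorem nor the triviality of vector bundles or line
bundles on $X$. There is no normalization, exhaustion or approximation step. (The
results of \cite{Le1} on spaces of higher dimension are not treated here.)

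The idea is as follows. By interpolation, the equation $AH=HB$ has two global
holomorphic solutions $P$ and $Q$ whose determinants have disjoint discrete zero
sets. Hence only one transition matrix, $QP^{-1}$, has to be split, and this can
be done within the \emph{commutative} algebra which it generates. We separate the
two zero sets by a level curve of a harmonic function. Such a curve contains no
loops, so near it $QP^{-1}$ has a logarithm. This logarithm is a polynomial in
$QP^{-1}$, and it remains to split its scalar coefficients additively.

The single ingredients are classical. The choice of $P$ and $Q$ imitates the
proof that an ideal in a Dedekind ring has two generators. Taking logarithms is
the usual way from the second Cousin problem to the first. For the count of
eigenvalues by a Hankel matrix, and for matrix functions defined by Hermite
interpolation, see \cite{Ga}. The device of avoiding a discrete set where the
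spectrum degenerates comes from \cite[Sections 6 and 8]{Le1}, where the whole
Jordan structure is kept constant; we need only the number of eigenvalues. What we
have not found in earlier work is the reduction of Theorem \ref{main} to scalar
Cousin problems along one level curve.

\section{Notations and known facts}

$I$ is the unit matrix, and $\adj\Phi$ is the adjugate of a matrix $\Phi$, so that
$\Phi\adj\Phi=(\det\Phi)I$.

Complex spaces are reduced and have countable topology, and $\Cal O$ is the sheaf
of holomorphic functions. By a {\bf curve} we mean a complex space of pure
dimension one. A one-dimensional space is the disjoint union of a curve and a set
of isolated points. At isolated points Theorem \ref{main} is trivial, so it
suffices to prove it for Stein curves.

We use the following two standard results, see \cite{GR1} and \cite{GR2}.

\begin{prop}\label{curves}
The irreducible components of a curve form a locally finite family, and each
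smooth point has a neighborhood which lies in one of them. An analytic subset
which contains no irreducible component is discrete and closed. The singular
points form such a subset.
\end{prop}

\begin{prop}[Oka, Cartan]\label{B}
On a complex space $X$, the kernel of a homomorphism $\Cal O^p\to\Cal O^q$, the
ideal sheaf of an analytic set, and the product of a coherent ideal sheaf with a
coherent sheaf are coherent. If $X$ is Stein, then $H^1(X,\Cal F)=0$ for each
coherent sheaf $\Cal F$ \emph{(Theorem B)}.
\end{prop}

\begin{cor}\label{cousin}
Let $X$ be a Stein space.
\begin{itemize}
\item[(i)] Let $\Cal F\subseteq\Cal O^p$ be coherent and $Z\subseteq X$ discrete
and closed. Given germs $f_\xi\in\Cal F_\xi$, $\xi\in Z$, there is
$f\in\Cal F(X)$ with $f(\xi)=f_\xi(\xi)$ for all $\xi\in Z$.
\item[(ii)] If $X=U\cup V$ with $U,V$ open, then each $f\in\Cal O(U\cap V)$ is of
the form $u-v$ with $u\in\Cal O(U)$ and $v\in\Cal O(V)$.
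\end{itemize}
\end{cor}

\begin{proof}
(i) Let $\Cal J$ be the ideal sheaf of $Z$. The germs $f_\xi$ define a global
section of $\Cal F/\Cal J\Cal F$, which lifts to $\Cal F(X)$ because
$H^1(X,\Cal J\Cal F)=0$.

(ii) This is the Mayer--Vietoris sequence together with $H^1(X,\Cal O)=0$.
\end{proof}

\section{Polynomial logarithms}

\begin{lem}\label{count}
Let $X$ be a curve and $N:X\to\Mat$ holomorphic. Then there is a discrete and
closed set $E\subseteq X$, containing the singular points, such that the number of
distinct eigenvalues of $N$ is locally constant on $X\setminus E$.
\end{lem}

\begin{proof}
Consider the holomorphic matrix $T=\big(\tr N^{j+k}\big)_{j,k=0}^{n-1}$. Let
$\lambda_1,\ldots,\lambda_m$ be the distinct eigenvalues of $N(\zeta)$, with
algebraic multiplicities $n_1,\ldots,n_m$. Then
\[
T(\zeta)=\Lambda^{t}\,\mathrm{diag}(n_1,\ldots,n_m)\,\Lambda,
\qquad \Lambda=\big(\lambda_\mu^k\big)_{1\le\mu\le m,\;0\le k\le n-1}.
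\]
The Vandermonde matrix $\Lambda$ is surjective and $\Lambda^t$ is injective, so
$T(\zeta)$ has rank $m$. On each irreducible component of $X$, the points where
the rank of $T$ is less than its maximum on that component form a proper analytic
subset. By Proposition \ref{curves}, we can take for $E$ the union of these subsets
and the singular points.
\end{proof}

\begin{lem}\label{log}
Let $W$ be a connected and simply connected Riemann surface, and let $K:W\to\GL$
be holomorphic, with a constant number $m$ of distinct eigenvalues. Then there are
$a_0,\ldots,a_{n-1}\in\Cal O(W)$ with
\[
K=\exp\big(a_0I+a_1K+\ldots+a_{n-1}K^{n-1}\big)\quad\text{on}\quad W.
\]
\end{lem}

\begin{proof}
Set $\chi_\zeta(t)=\det\big(tI-K(\zeta)\big)$. Given $\xi\in W$, choose disjoint
closed disks $\Delta_1,\ldots,\Delta_m$ centered at the zeros of $\chi_\xi$, and
let $n_\mu$ be the multiplicities of these zeros. For $\zeta$ near $\xi$, by
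Rouch\'e's theorem, $\chi_\zeta$ has $n_\mu$ zeros in $\Delta_\mu$, counted with
multiplicity. As $\chi_\zeta$ has only $m$ distinct zeros, those in $\Delta_\mu$
coincide. Their common value
\[
\lambda_\mu(\zeta)=\frac1{2\pi i\,n_\mu}\int_{\partial\Delta_\mu}
\frac{t\,\chi_\zeta'(t)}{\chi_\zeta(t)}\,dt
\]
is holomorphic in $\zeta$. Hence the eigenvalues form an unbranched covering of
$W$, which is trivial because $W$ is simply connected. So, on all of $W$,
\[
\chi_\zeta(t)=\prod_{\mu=1}^m\big(t-\lambda_\mu(\zeta)\big)^{n_\mu}
\]
with holomorphic functions $\lambda_\mu$ whose values at each point are distinct
and non-zero. Again by simple connectedness, $\lambda_\mu=e^{\ell_\mu}$ with
$\ell_\mu\in\Cal O(W)$.

We determine $p_\zeta(t)=\sum_{k=0}^{n-1}a_k(\zeta)t^k$ by the conditions
\[
p_\zeta\big(\lambda_\mu(\zeta)\big)=\ell_\mu(\zeta),\qquad
p_\zeta^{(j)}\big(\lambda_\mu(\zeta)\big)
=\frac{(-1)^{j-1}(j-1)!}{\lambda_\mu(\zeta)^{j}}\quad(1\le j<n_\mu),
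\]
for $1\le\mu\le m$. These are $n$ linear equations for the $a_k(\zeta)$, with
holomorphic coefficients and right hand sides. The system is non-singular, since a
non-zero polynomial of degree $<n$ cannot have $n$ zeros, counted with
multiplicity. By Cramer's rule, the $a_k$ are holomorphic.

Fix $\zeta$. The conditions say that $p_\zeta(t)$ minus a branch of $\log t$
vanishes at $\lambda_\mu(\zeta)$ to order at least $n_\mu$. Hence so does
$e^{p_\zeta(t)}-t$, and we obtain $e^{p_\zeta(t)}-t=\chi_\zeta(t)q(t)$ with an
entire function $q$. Substituting $K(\zeta)$ for $t$, we get
$\exp p_\zeta(K(\zeta))=K(\zeta)$ by the Cayley--Hamilton theorem.
\end{proof}

\section{Cutting along a level curve}

\begin{lem}\label{cut}
Let $X$ be a Stein curve, and let $Y,Z\subseteq X$ be disjoint, discrete and closed
sets whose union contains the singular points. Then there are open sets
$U\subseteq X\setminus Y$ and $V\subseteq X\setminus Z$ such that $X=U\cup V$ and
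each connected component of $U\cap V$ is a simply connected Riemann surface.
\end{lem}

\begin{proof}
By Corollary \ref{cousin} (i), there is $g\in\Cal O(X)$ with $g=0$ on $Y$ and
$g=1$ on $Z$. By Sard's theorem, the restriction of $\rea g$ to the manifold
$X'=X\setminus(Y\cup Z)$ has a regular value $c$ with $0<c<1$. Then
\[
\Gamma=\big\{\zeta\in X\;\big\vert\;\rea g(\zeta)=c\big\}
\]
lies in $X'$ and is a closed real one-dimensional submanifold of $X'$ without
boundary (possibly empty). At each point of $\Gamma$ we have $dg\neq0$, so $g$ is
a local holomorphic coordinate, in which $\Gamma$ is a vertical line. Therefore
$\im g\vert_\Gamma$ has no local maximum, and no component of $\Gamma$ is compact.
Hence each component of $\Gamma$ is diffeomorphic to $\R$.

Let $W\subseteq X'$ be a tubular neighborhood of $\Gamma$, i.e., an open
neighborhood which is diffeomorphic to the normal bundle of $\Gamma$
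\cite[Ch. 4, \S5]{Hi}. Its components are line bundles over $\R$ and therefore
simply connected. The sets
\[
U=W\cup\{\rea g>c\},\qquad V=W\cup\{\rea g<c\}
\]
cover $X$ and satisfy $U\cap Y=V\cap Z=\emptyset$ and $U\cap V=W$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $X$ be a Stein curve, and let $\Cal M$ be the sheaf of holomorphic $n\times n$
matrices $H$ with $AH=HB$. It is the kernel of $H\mapsto AH-HB$ and hence coherent.
By hypothesis, each stalk $\Cal M_\xi$ contains a germ which is invertible at
$\xi$. So, by Corollary \ref{cousin} (i), for each discrete and closed subset of
$X$, there is an element of $\Cal M(X)$ which is invertible at all points of this
subset.

\smallskip
{\em Step 1: Two global solutions.}
Choose one point on each irreducible component of $X$. These points form a
discrete and closed set $D$. Take $P\in\Cal M(X)$ invertible on $D$. Then
$Y=\{\det P=0\}$ is discrete and closed, by Proposition \ref{curves}. Take
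$Q\in\Cal M(X)$ invertible on $D\cup Y$. Then $Y'=\{\det Q=0\}$ is also discrete
and closed, and $Y\cap Y'=\emptyset$. The matrix
\[
N=Q\adj P
\]
is holomorphic on all of $X$. On the dense set $X\setminus Y$ we have
$N=(\det P)\,QP^{-1}$ and $AQP^{-1}=QBP^{-1}=QP^{-1}A$. Hence
\begin{equation}\label{commute}
AN=NA\quad\text{on}\quad X.
\end{equation}

{\em Step 2: A logarithm.}
Let $E$ be the set which Lemma \ref{count} gives for $N$, and apply Lemma \ref{cut}
to $Y$ and $Z=(Y'\cup E)\setminus Y$. We obtain an open covering $X=U\cup V$ such
that $P$ is invertible on $U$, $Q$ is invertible on $V$, and $W=U\cap V$ does not
meet $E$. On $W$, the invertible matrix $K=QP^{-1}=N/\det P$ has as many distinct
eigenvalues as $N$. So Lemma \ref{log} applies to $K$ on each component of $W$.
Setting $f_k=a_k/(\det P)^k\in\Cal O(W)$, we get
\begin{equation}\label{exp}
QP^{-1}=\exp\Big(\sum_{k=0}^{n-1}f_kN^k\Big)\quad\text{on}\quad W.
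\end{equation}

{\em Step 3: Gluing.}
By Corollary \ref{cousin} (ii), $f_k=u_k-v_k$ with $u_k\in\Cal O(U)$ and
$v_k\in\Cal O(V)$. Set
\[
F=\sum_{k=0}^{n-1}u_kN^k\quad\text{on}\quad U,\qquad
G=\sum_{k=0}^{n-1}v_kN^k\quad\text{on}\quad V.
\]
As polynomials in $N$, the matrices $F$ and $G$ commute on $W$. Therefore
\eqref{exp} reads $QP^{-1}=e^{-G}e^{F}$, i.e., $e^{F}P=e^{G}Q$ on $W$. Hence
\[
H=\begin{cases}e^{F}P&\text{on}\quad U,\\ e^{G}Q&\text{on}\quad V\end{cases}
\]
is a well-defined holomorphic map from $X$ to $\GL$. By \eqref{commute}, $F$ and
$G$ commute with $A$. So $AH=e^FAP=e^FPB=HB$ on $U$, and $AH=e^GAQ=e^GQB=HB$ on
$V$. Thus $B=H^{-1}AH$ on $X$. \qed

\begin{rem}
The same proof applies to simultaneous similarity. Let
$A_1,\ldots,A_r$ and $B_1,\ldots,B_r$ be holomorphic $n\times n$ matrices on a
one-dimensional Stein space $X$. If the system $B_s=H^{-1}A_sH$, $1\le s\le r$, has
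a holomorphic solution $H$ near each point, then it has one on $X$. Indeed, define
$\Cal M$ by the $r$ equations $A_sH=HB_s$. Then \eqref{commute} holds for each
$A_s$, and nothing else changes.
\end{rem}

\end{document}
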